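\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathrm O^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short proof of the classification of $2$-reflective lattices of signature $(n,2)$ with $n\ge 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Wang proved that there are exactly forty-two $2$-reflective lattices of signature $(n,2)$ with $n\ge8$. We give a short proof that uses neither Bruinier's converse theorem nor any earlier classification of reflective lattices. The main new observation is that, for $n\ge7$, the dual of a $2$-reflective lattice has no vector of norm strictly between $0$ and $1/2$. An appendix reproves Wang's finiteness theorem for $n\ge5$.
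\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an even lattice of signature $(n,2)$, $n\ge3$, with dual $M'$. We write $x^2=(x,x)$ and
\[
r=n-2 .
\]
Let $\mathcal A$ be one component of $\{Z\in M\otimes\C: Z^2=0,\ (Z,\bar Z)<0\}$, and let $\OO(M)$ be the group of isometries of $M$ preserving $\mathcal A$. A \emph{modular form} of weight $k$ is a holomorphic function on $\mathcal A$, homogeneous of degree $-k$, that transforms by a character under a finite-index subgroup of $\OO(M)$. A \emph{root} is a lattice vector $\alpha$ with $\alpha^2=2$, and its \emph{mirror} is $\alpha^\perp\cap\mathcal A$. The lattice $M$ is \emph{$2$-reflective} if some non-constant modular form vanishes only on mirrors.

Let $U=\Z e+\Z f$ with $e^2=f^2=0$ and $(e,f)=1$. We write $L(a)$ for $L$ with its form multiplied by $a$.

\begin{mainthm}[Wang \cite{W23}]\label{A}
Up to isomorphism there are exactly forty-two $2$-reflective lattices with $n\ge8$. They are the thirty-four lattices $2U\oplus L$ with $L$ in the table
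\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l}
n&L\\ \hline
26,\ 19,\ 18&3E_8,\quad 2E_8\oplus A_1,\quad 2E_8\quad\text{respectively}\\
12&E_8\oplus2A_1\\
11&E_8\oplus A_1,\ D_8\oplus A_1,\ 2D_4\oplus A_1,\ D_4\oplus5A_1\\
10&E_8,\ D_8,\ 2D_4,\ D_8'(2),\ E_8(2),\ E_7\oplus A_1,\ D_6\oplus2A_1,\ D_4\oplus4A_1,\ 8A_1\\
9&E_7,\ D_6\oplus A_1,\ D_4\oplus3A_1,\ 7A_1,\ A_7,\ D_7,\ E_6\oplus A_1\\
8&D_6,\ D_4\oplus2A_1,\ 6A_1,\ E_6,\ 3A_2,\ E_6'(3),\ A_6,\ 2A_3,\ A_5\oplus A_1,\ D_5\oplus A_1
\end{array}
\]
and the eight lattices
\[
U\oplus U(2)\oplus rA_1,\quad 2U(2)\oplus rA_1\quad(r=6,7,8),\qquad U\oplus U(2)\oplus E_8(2),\qquad U\oplus U(3)\oplus E_6'(3).
\]
\end{mainthm}

\subsection*{Previous work}
Ma \cite{Ma17} proved finiteness for $n\ge7$ and settled $n\ge26$. Wang \cite{W24} settled $n\ge14$ and classified the $2$-reflective lattices $2U\oplus L$ in which $L$ has a root. That forty-page paper uses Bruinier's converse theorem \cite{Bru} to write the modular form as a Borcherds product. It then eliminates candidates using theta blocks and the structure of spaces of Jacobi forms. In \cite{W23} Wang deduced Theorem~\ref{A} from that classification by a further case analysis, and extended finiteness to $n\ge5$. I know of no other proof of Theorem~\ref{A}. The recent finiteness theorem of Li and Wang \cite{LW} assumes a bound on the vanishing orders and does not give a list.

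\subsection*{What is new}
The theorem is Wang's, and the contribution here is the proof. It replaces both the argument of \cite{W23} and everything that argument takes from \cite{W24}. There are three simplifications.
\begin{enumerate}
\item Counting the zeros of a theta function of one variable gives an identity at \emph{every} isotropic plane of $M$ (Lemma~\ref{cusp}). This replaces the converse theorem.
\item At a suitable plane, the identity shows that $M'$ has no vector with $0<v^2<1/2$ (Lemma~\ref{gap}). This new obstruction replaces the eliminations by Jacobi forms.
\item A local argument finds a root in $L$ whenever the discriminant group has at most $r-2$ generators (Lemma~\ref{lat}). This removes the separate treatment of $n=8,9$ in \cite{W23}.
\end{enumerate}
Sections 3 and 4 prove that the list is complete. Section 5 constructs all the required forms from Borcherds' form $\Phi_{12}$. The appendix is not needed for Theorem~\ref{A}.

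\section{Standard facts}

The \emph{length} $l=l(M)$ is the minimal number of generators of $M'/M$, and $l_p$ is that of its $p$-part. Even unimodular $\Z_2$-lattices have even rank, so $l_2\equiv r\pmod2$. The \emph{exponent} of $M$ is that of $M'/M$. We call $M$ \emph{$p$-elementary} if $pM'\subset M$.

\smallskip\noindent\textbf{(F1)} (Koecher's principle.) For $n\ge3$, modular forms are holomorphic at the cusps, and non-constant ones have positive weight. Hence a form $F$ of positive weight has a zero, since otherwise $1/F$ would have negative weight. Characters of finite-index subgroups of $\OO(M)$ have finite order; see \cite[\S2]{Ma17}.

\smallskip\noindent\textbf{(F2)} \cite[1.10.2, 1.13.3]{Nik80} A discriminant form of length $l$ and signature $s$ mod $8$ belongs to an even positive definite lattice of rank $s$, provided $s>l$. An indefinite even lattice of rank at least $l+2$ is determined by its signature and discriminant form.

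\smallskip\noindent\textbf{(F3)} \cite[3.6.2]{Nik80} A $2$-elementary $M$ is determined by $(r,l,\delta)$, where $\delta=0$ if all norms in $M'$ are integers and $\delta=1$ otherwise. If $\delta=0$ then $4\mid r$. If $l=0$ then $8\mid r$, and if $l=1$ then $r\equiv\pm1\pmod 8$.

\smallskip\noindent\textbf{(F4)} \cite{Kit} A lattice that embeds in $K$ over $\R$ and over every $\Z_p$ embeds in some lattice of the genus of $K$. An indefinite rational quadratic space of dimension at least $5$ is isotropic.

\smallskip\noindent\textbf{(F5)} \cite[\S3]{GHS09} For $c,x\in M$ with $c^2=(c,x)=0$, the transvection
\[
E(c,x):v\mapsto v+(v,c)x-(v,x)c-\tfrac12x^2(v,c)c
\]
lies in $\OO(M)$. If $M\supset2U$, the roots $\alpha$ with $(\alpha,M)=\Z$ form one $\OO(M)$-orbit.

\smallskip\noindent\textbf{(F6)} \cite[Chs.~4, 18]{CS} An irreducible root lattice $X$ with Coxeter number $h$ satisfies $\sum_{\pm\alpha}(\alpha,x)^2=hx^2$, where the sum is over pairs of opposite roots. The Coxeter numbers and the minimal norms of the nonzero classes of $X'/X$ are
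\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
X&A_m&D_m&E_6&E_7&E_8\\ \hline
h&m+1&2m-2&12&18&30\\
\text{norms}&\frac{j(m+1-j)}{m+1}\ \ (1\le j\le m)&1,\ \frac m4&\frac43&\frac32&\text{none}
\end{array}
\]

An even overlattice of a $2$-reflective lattice is $2$-reflective: it contains all the old roots, and the two orthogonal groups are commensurable.

\section{Two obstructions}

Let $M$ be $2$-reflective, with modular form $F$. Taking a power and then a product of translates, we may assume that $F$ is invariant under $\OO(M)$. Let $k>0$ be its weight, and let $m(\alpha)\ge0$ be its order along the mirror of $\alpha$.

For $Z\in\mathcal A$, the real and imaginary parts of $Z$ span a negative definite plane. Its orthogonal complement $W_Z\subset M\otimes\R$ is positive definite. The projection of an isotropic vector $e$ to $W_Z$ has norm $2|(e,Z)|^2/|(Z,\bar Z)|$. So Cauchy--Schwarz gives
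\begin{equation}\label{far}
(\lambda,e)^2\le\frac{4\,|(e,Z)|^2}{|(Z,\bar Z)|}\qquad\text{for every root }\lambda\perp Z.
\end{equation}

Let $J=\Z e_1+\Z e_2\subset M$ be a primitive isotropic plane. The lattice $L=J^\perp/J$ is positive definite. Choose $f_1,f_2\in M\otimes\Q$ with $(e_i,f_j)=\delta_{ij}$ and $(f_i,f_j)=0$, and identify $L\otimes\Q$ with $V=\langle e_1,e_2,f_1,f_2\rangle^\perp$. After changing the signs of $e_2,f_2$ if necessary, the points of $\mathcal A$ with $(Z,e_1)=1$ are
\[
Z=f_1+\tau f_2+z-\omega e_2+(\tau\omega-\tfrac12z^2)e_1 ,
\]
where $z\in V\otimes\C$, $\im\tau>0$ and $(Z,\bar Z)=2(\im z)^2-4\im\tau\im\omega<0$. The map $E(e_1,-e_2)$ acts by $\omega\mapsto\omega+1$. So by (F1) there is an integer $C\ge0$ with
\[
F(\tau,z,\omega)=\phi(\tau,z)e^{2\pi iC\omega}+(\text{higher powers of }e^{2\pi i\omega}),\qquad\phi\ne0.
\]
For $x\in V\cap M$, invariance under $E(e_1,x)$ and $E(e_2,x)$ gives
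\begin{equation}\label{theta}
\phi(\tau,z+x)=\phi(\tau,z),\qquad\phi(\tau,z+\tau x)=e^{-2\pi iC((z,x)+\tau x^2/2)}\phi(\tau,z).
\end{equation}
The lifts to $J^\perp$ of a root $\alpha\in L$ are roots of $M$ and form a coset of $J$. The same two transvections show that $m$ is periodic on this coset modulo $(\alpha,x)J$. Let $\bar m(\alpha)$ be its mean value.

For Borcherds products the next identity goes back to \cite[Theorem 10.5]{Bor98}. We prove it directly.

\begin{lemma}\label{cusp}
For all $x\in L\otimes\Q$ we have $\sum_{\pm\alpha}\bar m(\alpha)(\alpha,x)^2=Cx^2$, where the sum is over pairs of opposite roots of $L$.
\end{lemma}

\begin{proof}
We may assume $x\in V\cap M$. Fix a generic $(\tau,z_0)$ and put $g(t)=\phi(\tau,z_0+tx)$. By \eqref{theta} and the argument principle, $g$ has $Cx^2$ zeros modulo $\Z+\tau\Z$.

We count these zeros in a second way. As $\im\omega\to\infty$, the functions $e^{-2\pi iC\omega}F(\tau,z_0+tx,\omega)$ converge to $g(t)$ locally uniformly. For $t$ bounded and $\im\omega$ large, \eqref{far} shows that their zeros come only from roots $\lambda\in J^\perp$. Write $\lambda=\alpha+ae_1+be_2$ with $\alpha\in V$. The mirror of $\lambda$ has the equation
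\[
(\alpha,x)t+(\alpha,z_0)+a+b\tau=0,
\]
which does not involve $\omega$. By Hurwitz's theorem, the solutions of these equations, counted with multiplicities $m(\lambda)$, are exactly the zeros of $g$.

If $(\alpha,x)=0$ there is no solution, because $z_0$ is generic. Otherwise the solutions modulo $\Z+\tau\Z$ correspond to the $(\alpha,x)^2$ lifts of $\alpha$ modulo $(\alpha,x)J$. So the pair $\pm\alpha$ contributes $\bar m(\alpha)(\alpha,x)^2$ zeros.
\end{proof}

\begin{lemma}[Gap lemma]\label{gap}
If $M$ is $2$-reflective and $n\ge7$, there is no $v\in M'$ with $0<v^2<1/2$.
\end{lemma}

\begin{proof}
Suppose $v$ exists. If a root $\alpha$ lies with $v$ in a positive semidefinite subspace, then $(\alpha,v)^2\le2v^2<1$, so the integer $(\alpha,v)$ is $0$.

The restriction of $F$ to $v^\perp$ is a modular form of positive weight, so it has a zero $Z$ by (F1). Thus $Z$ lies on the mirror of a root $\alpha$ with $m(\alpha)>0$. Both $\alpha$ and $v$ lie in $W_Z$, so they are orthogonal. The space $\langle\alpha,v\rangle^\perp$ has signature $(n-2,2)$ with $n-2\ge5$. By (F4), applied twice, it contains a primitive isotropic plane $J$ of $M$.

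Apply Lemma~\ref{cusp} to $J$. Taking $x=\alpha$ gives $C>0$. But $J^\perp$ is positive semidefinite, so all its roots are orthogonal to $v$. Taking $x=v$ therefore gives $C=0$, a contradiction.
\end{proof}

The second obstruction is part of \cite[Theorem 6.2]{W24}, where it is derived using the converse theorem.

\begin{lemma}\label{cox}
Suppose that $M=2U\oplus L$ is $2$-reflective and that $L$ has a root. Then the roots of $L$ span $L\otimes\Q$. Moreover $L=L_0\oplus aA_1$ for some $a\ge0$, where all irreducible components of the root system of $L_0$ have the same Coxeter number.
\end{lemma}

\begin{proof}
Let $e_i,f_i$ be the standard basis of $2U$. By (F5), $m$ takes a single value $\beta$ on the roots $\lambda$ with $(\lambda,M)=\Z$.

Suppose $C=0$. By Lemma~\ref{cusp}, $m$ vanishes on all roots of $J^\perp$. One of these is $\alpha+e_1$, with $\alpha$ a root of $L$, so $\beta=0$. If the mirror of a root meets $\{z=0\}$, the $2U$-component of the root is zero or has positive norm. Such a root lies in $L$ or in $2U$, and so has $m=0$. Hence $F(\tau,0,\omega)$ never vanishes. Also $\phi$ is constant in $z$, by \eqref{theta} and Liouville's theorem. So for generic $\tau$, the function $\omega\mapsto F(\tau,0,\omega)$ is a modular form of weight $k>0$ for $\mathrm{SL}_2(\Z)$ with no zero, even at $i\infty$. This contradicts the valence formula.

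Thus $C>0$, and the roots span by Lemma~\ref{cusp}. Each root with $(\alpha,L)=2\Z$ generates an orthogonal summand $A_1$. Split these off, leaving $L_0$. Every root of $L_0$ has $\bar m=\beta$. By Lemma~\ref{cusp} and (F6), a component with Coxeter number $h$ satisfies $\beta h=C$.
\end{proof}

\section{The list is complete}

Assume $r\ge6$. Part (d) of the next lemma is due to Ma \cite[Lemma 1.7]{Ma18}.

\begin{lemma}\label{lat}
\begin{enumerate}
\item[(a)] If $l_p\ge3$ with $p$ odd, or $l_p\ge4$ with $p=2$, then $M$ has an even overlattice of index $p$.
\item[(b)] A sublattice of prime index in $M$ has length at most $l(M)+2$.
\item[(c)] If $l(M)\le r-2$, then $M\cong2U\oplus L$ where $L$ has a root.
\item[(d)] $M$ has an even overlattice with the same exponent and length at most $r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Even overlattices correspond to subgroups $H\subset M'/M$ on which $Q(x)=x^2/2\bmod\Z$ vanishes. The overlattice has discriminant form $H^\perp/H$.

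(a) For odd $p$, the restriction of $Q$ to the $p$-torsion is a quadratic form over $\mathbb F_p$. On the $2$-torsion, $2Q$ is a linear form over $\mathbb F_2$, and $Q$ is a quadratic form on its kernel. A quadratic form in at least three variables over $\mathbb F_p$ has a nontrivial zero.

(b) In the discriminant group of the sublattice, $H$ has order $p$ and $H^\perp$ has index $p$.

(c) By (F2), $M\cong2U\oplus L$, and $L$ may be replaced by any lattice in its genus. Each $L\otimes\Z_p$ has a unimodular summand of rank at least $2$. On this summand $x^2/2$ represents every nonzero residue mod $p$, hence every unit by Hensel's lemma. By (F4), some lattice in the genus has a root.

(d) From each nonzero $p$-part of $M'/M$, split off an indecomposable orthogonal summand of maximal exponent. It has length $1$ for odd $p$ and at most $2$ for $p=2$. Let $H$ be a maximal isotropic subgroup of the complement of these summands. The overlattice has the same exponent. By the proof of (a), it has $l_p\le3$ for odd $p$ and $l_2\le5$. If $r=6$, then $l_2\le4$ by parity.
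\end{proof}

Now let $M$ be $2$-reflective. Write $L_1\sim L_2$ if $2U\oplus L_1\cong2U\oplus L_2$. Comparing discriminant forms in (F2) gives
\begin{equation}\label{swap}
E_8\oplus2A_1\sim D_{10},\qquad E_8\oplus A_3\sim D_{11},\qquad3E_8\sim\Lambda,
\end{equation}
where $\Lambda$ is the Leech lattice, which has no roots.

\subsection*{Case 1: $r\ge12$}
This case follows the outline of \cite{W23}. Suppose first that $l(M)\le3$. By (F2), $M\cong2U\oplus L$, where $L$ is the sum of at least one copy of $E_8$ and a lattice of rank between $4$ and $11$. The only irreducible root lattice of rank at most $11$ with $h=30$ is $E_8$. So Lemma~\ref{cox} gives $L=bE_8\oplus aA_1$. Here $a=l(M)\le3$, hence $b\ge2$.

If $a\ge2$, then \eqref{swap} produces components $E_8$ and $D_{10}$, contrary to Lemma~\ref{cox}. If $b\ge3$ and $L\ne3E_8$, then replacing $3E_8$ by $\Lambda$ leaves roots that do not span. Hence $L$ is $2E_8$, $2E_8\oplus A_1$ or $3E_8$.

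In general, a maximal even overlattice $M_1$ of $M$ has length at most $3$ by Lemma~\ref{lat}(a). So it is one of these three, and $l(M_1)\le1$. If $M\ne M_1$, then $M$ lies in a sublattice of prime index in $M_1$. That sublattice is $2$-reflective of length at most $3$, and its determinant is too large to be one of the three. So $M=M_1$.

\subsection*{Case 2: $r\le11$ and $M$ is $2$-elementary}
We use (F3), with $l\le r+4$ and $l\equiv r\pmod2$.

For $r=6,7,8$ there are respectively $5$, $6$ and $13$ possible pairs $(l,\delta)$. All are realized by lattices in Theorem~\ref{A}, except $(r,l,\delta)=(8,12,0)$. This is $2U(2)\oplus E_8(2)$, which has no roots and so is not $2$-reflective.

For $r=9,10,11$ we have $\delta=1$, and the lattices not listed are those with $l\ge9$, $l\ge4$ and $l\ge3$ respectively. By Lemma~\ref{lat}(a), these have overlattices of length exactly $9$, $4$ and $3$, namely
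\[
2U\oplus E_8(2)\oplus A_1,\qquad2U\oplus D_6\oplus D_4,\qquad2U\oplus E_7\oplus D_4.
\]
All three violate Lemma~\ref{cox}.

\subsection*{Case 3: $r\le11$ and $M$ is not $2$-elementary}

\begin{lemma}\label{nine}
In this case, if $M=2U\oplus L$ and $L$ has a root, then $L$ is one of
\[
E_6,\quad3A_2;\qquad A_6,\quad D_5\oplus A_1,\quad A_5\oplus A_1,\quad2A_3;\qquad D_7,\quad E_6\oplus A_1,\quad A_7.
\]
\end{lemma}

\begin{proof}
Write $L=L_0\oplus aA_1$ as in Lemma~\ref{cox}. Let $R\subset L_0$ be the root sublattice and $h$ the common Coxeter number. We have $R\neq0$ and $h\ge3$, since otherwise $L\supset rA_1$ would be $2$-elementary. By (F6), every class of $R'/R$ contains a vector of norm at most $\rk(R)/3<4$. If such a vector lies in $L_0$, it is zero or a root. So $L=R\oplus aA_1$.

\emph{Suppose $h\ge4$.} No $w\in L'$ has $2<w^2<5/2$, since $v=w+e-f$ would contradict Lemma~\ref{gap}. As $R$ has rank at most $11$ and is not $2$-elementary, there are twenty possibilities for it. One is $D_{11}$, which is excluded by \eqref{swap} and Lemma~\ref{cox}. For each of the others, (F6) gives a vector $w\in R'$ with the norm shown:
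\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccc}
R&3A_3&2A_4&2A_5&A_5\oplus D_4&2D_5&A_8&A_9&A_{10}&A_{11}&D_9\\ \hline
w^2&\frac94&\frac{12}5&\frac{13}6&\frac73&\frac94&\frac{20}9&\frac{21}{10}&\frac{24}{11}&\frac94&\frac94
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
R&A_3&2A_3&A_4&A_5&A_6&A_7&D_5&D_7&E_6\\ \hline
w^2&\frac34&\frac74&\frac65&\frac43&\frac{12}7&\frac{15}8&\frac54&\frac74&\frac43\\
a\le&2&0&1&1&0&0&1&0&1
\end{array}
\]
The first ten are excluded at once. For the last nine, each summand $A_1$ lets us raise $w^2$ by $1/2$, which gives the stated bound on $a$. Since $r\ge6$, what remains is the eight lattices of the lemma other than $3A_2$. Their determinants are at most $16$.

\emph{Suppose $h=3$}, so that $L=jA_2\oplus aA_1$ with $j\ge1$. If $L\ne3A_2$, then $j+a\ge4$, so $\det L\ge24$. Take roots $\alpha_1,\dots,\alpha_4$ in different components, with $\alpha_1$ in an $A_2$. In $U\oplus L$, the roots $e+f$ and $\alpha_i-e$ form the extended Dynkin diagram of $D_4$, with isotropic vector
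\[
c=2(e+f)+\textstyle\sum_i(\alpha_i-e).
\]
Some root of the $A_2$ containing $\alpha_1$ has product $1$ with $c$. Hence $U\oplus L\cong U\oplus L_1$, where $L_1=c^\perp/\Z c$ contains $D_4$. The case $h\ge4$ applies to $L_1$ and gives $\det L\le16$, a contradiction.
\end{proof}

By Lemma~\ref{lat}(c),(d), $M$ has an overlattice $M_1=2U\oplus L$ of the same exponent, with $L$ as in Lemma~\ref{nine}.

Suppose $L$ is one of the last seven lattices, so that the exponent is not $3$ and $l(M_1)\le2$. If $M\ne M_1$, choose $M\subset M_2\subset M_1$ with $[M_1:M_2]=p$ prime. Then $M_2$ has the same exponent, and $l(M_2)\le4\le r-2$. By Lemmas~\ref{lat}(c) and~\ref{nine}, $M_2$ also comes from one of the seven. Their determinants are $7,8,12,16$ for $r=6$ and $4,6,8$ for $r=7$. No two of the same rank have ratio $p^2$. So $M=M_1$.

Otherwise $L$ is $E_6$ or $3A_2$. Then $M$ is $3$-elementary of rank $10$ and odd length. The two discriminant forms on $(\Z/3)^l$ have signatures differing by $4$, so $l$ determines the genus of $M$. By (F2), the lengths $1,3,5,7$ give
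\[
2U\oplus E_6,\qquad2U\oplus3A_2,\qquad2U\oplus E_6'(3),\qquad U\oplus U(3)\oplus E_6'(3).
\]
Length $9$ gives the genus of $2U(3)\oplus E_6'(3)$. There all norms are $0$ or $1$ mod $3$, so there are no roots.

Thus every $2$-reflective lattice with $n\ge8$ appears in Theorem~\ref{A}.

\section{The listed lattices are $2$-reflective}

Let $N$ be a Niemeier lattice \cite[Ch.~16]{CS}. Borcherds' form $\Phi_{12}$ on $2U\oplus N$ vanishes exactly on the mirrors, to order one \cite{Bor95}. Let $L\subset N$ be primitive and put $M=2U\oplus L$. Divide $\Phi_{12}$ by the linear forms $(\lambda,Z)$, one for each pair of roots $\pm\lambda\perp M$, and restrict to $M\otimes\C$. The result is the \emph{quasi-pullback}, a nonzero modular form for $M$; see \cite{BKPS} or \cite[Theorem 8.2]{GHS13}.

Its divisor is the sum of all mirrors of $M$, each taken once, and of \emph{extra} divisors $x^\perp$. These come from the roots
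\[
x+y\in2U\oplus N,\qquad x\in M',\quad y\perp M,\quad0<y^2<2.
\]

In (a)--(c) below, $L$ is spanned by part of a system of simple roots of $N$, and by (F6) every class of $L'/L$ contains a vector of norm at most $2$. The latter condition comes from Gritsenko and Nikulin \cite{GN18}; see also \cite[\S5]{W24}. The two conditions imply that $L$ is primitive. They also imply:
\begin{itemize}
\item[$(*)$] For each extra $x$, some root of $N\setminus L$ has a projection $x_0\in L'$ with $x\equiv x_0\pmod M$ and $x^2=x_0^2$.
\end{itemize}
Indeed, choose $x_0\in L'$ congruent to $x$ with $x_0^2\le2$. Then $x_0+y$ is a nonzero vector of $N$ of norm less than $4$, so it is a root.

\smallskip\noindent\textbf{(a)} In the following table, $L$ is a sum of full components of the root system of $N$ and of copies of $A_1$ taken from distinct further components.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l||l|l}
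\text{roots of }N&L&\text{roots of }N&L\\ \hline
3E_8&3E_8,\ 2E_8\oplus A_1&4A_6&A_6\\
3E_8&2E_8,\ E_8\oplus2A_1&8A_3&2A_3\\
2A_7\oplus2D_5&A_7,\ D_5\oplus A_1&12A_2&3A_2\\
A_{11}\oplus D_7\oplus E_6&D_7,\ E_6\oplus A_1&4D_6&D_6\\
4A_5\oplus D_4&A_5\oplus A_1&3D_8&D_8
\end{array}
\]
A nonzero $x_0$ in $(*)$ is half a root of a summand $A_1$. So $2x$ is a root of $M$, and $M$ is $2$-reflective. If $L$ has no summand $A_1$, there are no extra divisors at all.

\smallskip\noindent\textbf{(b)} For $r=6,7,8$, embed $D_r\subset D_{24}$ in the Niemeier lattice with root system $D_{24}$. The nonzero $x_0$ are the unit vectors of $\Z^r$. Divide this quasi-pullback by the one for $D_r$ in (a). The quotient is holomorphic and non-constant. It vanishes only on divisors $x^\perp$ with $x\in2U\oplus\Z^r$ and $x^2=1$. Therefore
\[
(2U\oplus\Z^r)(2)=2U(2)\oplus rA_1
\]
is $2$-reflective.

Every listed $2$-elementary lattice with $r\le8$ is an overlattice of this one. This is clear when the definite summand contains $rA_1$. The two lattices involving $E_8(2)$ contain $(\Z\oplus\Z(-1)\oplus U\oplus E_8)(2)$. That lattice is isomorphic to $(2U\oplus\Z^8)(2)$, because an odd indefinite unimodular lattice is determined by its signature.

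\smallskip\noindent\textbf{(c)} Embed $3A_2\subset3A_3$ in the Niemeier lattice with root system $8A_3$. The nonzero $x_0$ have norm $2/3$. Dividing by the form for $3A_2$ in (a) shows, as in (b), that
\[
(2U\oplus3A_2)'(3)\cong2U(3)\oplus3A_2
\]
is $2$-reflective. This is the $3$-elementary lattice of length $7$ in Case 3. By Lemma~\ref{lat}(a), those of lengths $5,3,1$ are overlattices of it.

\smallskip\noindent\textbf{(d)} It remains to treat $n=11$. The Niemeier lattice with root system $24A_1$ consists of the vectors $\frac12\sum c_i\alpha_i$ with $c\in\Z^{24}$ reducing mod $2$ to a word of the Golay code. This code has minimum weight $8$. Take an octad $O$ and a point $p\notin O$, and let $L$ be the primitive sublattice supported on $O\cup\{p\}$. It contains $9A_1$ with index $2$. So $M$ is $2$-elementary of length $7$, and $M\cong2U\oplus D_4\oplus5A_1$ by (F3).

For an extra divisor we have $y^2\in\{\frac12,1,\frac32\}$. If $y^2\le1$, some codeword has between one and three points outside $O$. After adding $O$ if necessary, it has at most four points inside $O$, which contradicts the minimum weight. So $x^2=\frac12$, and $2x$ is a root of $M$. Thus $M$ is $2$-reflective. The other three listed lattices with $n=11$ are overlattices of it.

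\smallskip
This completes the proof of Theorem~\ref{A}.\qed

\smallskip
Forms for the lattices in (b) and (c) were first constructed, by other methods, in \cite{Bor96,Gri10,GN18}.

\appendix
\section{Finiteness for $n\ge5$}

\begin{mainthm}[Ma \cite{Ma17} for $n\ge7$, Wang \cite{W23}]\label{B}
There are only finitely many $2$-reflective lattices with $n\ge5$.
\end{mainthm}

The proof in \cite{W23} uses the converse theorem, Ma's volume estimates \cite{Ma18}, a theorem of Looijenga \cite{Loo}, and the finiteness of $2$-reflective hyperbolic lattices. The proof below assumes none of these. Step 2 is a direct substitute for Looijenga's theorem, and Steps 3 and 4 adapt Nikulin's method of narrow parts of polyhedra \cite{Nik96}.

\begin{proof}
By Theorem~\ref{A} we may fix $n$. It suffices to bound the exponent of $M$, since there are finitely many lattices of given rank and determinant.

At the cost of at most halving the exponent, we may pass to an overlattice with $l_2\le4$ and $l_p\le3$ for odd $p$ \cite[Lemma 4.8]{Ma17}. (Argue as in Lemma~\ref{lat}(d), using that the $2$-adic blocks $U(2^j)$ and $A_2(2^j)$, $j\ge2$, have even diagonal overlattices of exponent $2^{j-1}$.) By parity, $l(M)\le n-2$. We now bound $|\det M|$. Let $F$ and $m$ be as in Section 3.

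\smallskip\noindent\emph{Step 1: a splitting.}
Take a root $\alpha$ with $m(\alpha)>0$ and put $K=\alpha^\perp\cap M$. Then $\rk K=n+1$, and $l(K)\le n-1$ because $K\oplus\Z\alpha$ has index at most $2$ in $M$.

If $p$ is odd or $(\alpha,M)=2\Z$, then $K\otimes\Z_p$ has a unimodular summand of rank at least $3$, so it contains $U$. In the remaining case $p=2$ and $(\alpha,y)=1$ for some $y\in M$. The vector $w=2y-\alpha$ has $w^2/2$ odd and splits off from $K\otimes\Z_2$. Its complement has a unimodular summand of rank at least $2$, which contains a vector $u$ with $u^2=-w^2$. The isotropic vector $u+w$ then lies in a copy of $U$.

By (F4) and (F2), $K\supset U$. So $M=U\oplus S$, where $S$ has signature $(n-1,1)$ and contains $\alpha$.

\smallskip\noindent\emph{Step 2: a Weyl vector.}
Write $F(z)=F(f+z-\frac12z^2e)$. Here $z\in S\otimes\C$, and $\im z$ lies in one component $\cC$ of the cone of vectors of negative norm. By \eqref{far}, the only mirrors meeting the region $(\im z)^2<-2$ are those of the roots $\alpha+je$ with $\alpha\in S$ and $j\in\Z$. The transvection $E(e,\alpha)$ shows that $m(\alpha+je)$ depends only on $j$ mod $2$.

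Put $\mu(\alpha)=m(\alpha)+m(\alpha+e)$. This function is bounded, since the roots of $M$ form finitely many orbits. The set $\Delta$ of roots of $S$ with $\mu>0$ is nonempty and invariant under the isometries of $S$ preserving $\cC$. Let $P\subset\cC$ be an open chamber of its reflection group, and let $\Pi$ be the simple roots, taken negative on $P$.

For $y\in P$ with $y^2<-2$ and $x\in S$, consider the winding number of the loop $t\mapsto F(iy+tx)$, $0\le t\le1$. It is independent of $y$ and additive in $x$, so it equals $-\frac12(\rho,x)$ for some $\rho\in S'$. For $x\in\cC$, (F1) shows that the loop is the boundary value of a holomorphic function of $e^{2\pi it}$ on the unit disc. The winding number is then non-negative. Hence $\rho\in\overline{\cC}$.

Let $\alpha\in\Pi$. Take $y$ close to an interior point of the wall $\alpha^\perp$, and put $b=-(y,\alpha)$ and $g(t)=F(iy+t\alpha)$. Invariance under the reflection in $\alpha$ gives $g(ib-t)=g(t)$. So by the argument principle, $g$ has $-(\rho,\alpha)$ zeros modulo $\Z$ in the strip $0<\im t<b$. These zeros are $ib/2$ and $(ib-1)/2$, of orders $m(\alpha)$ and $m(\alpha+e)$. Therefore
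\[
(\rho,\alpha)=-\mu(\alpha)\qquad(\alpha\in\Pi).
\]
In particular $\rho\ne0$, and $\rho^\perp$ is positive semidefinite.

\smallskip\noindent\emph{Step 3: bounded products.}
Choose $\alpha_0\in\Pi$ with $\mu$ maximal, and let $\Pi_0=\{\alpha\in\Pi:(\alpha,\alpha_0)\ge-2\}$. Take distinct $\alpha_1,\alpha_2\in\Pi_0$ and put $t_i=1/\mu(\alpha_i)$. The vector $t_i\alpha_i-t_0\alpha_0$ lies in $\rho^\perp$ and has norm at most $2(t_i+t_0)^2$. The triangle inequality gives $(t_1\alpha_1-t_2\alpha_2)^2\le2(t_1+t_2+2t_0)^2$. Since $t_0\le t_1,t_2$, this yields
\[
0\le-(\alpha_1,\alpha_2)\le2+\frac{4t_0(t_1+t_2+t_0)}{t_1t_2}\le14.
\]
So if $\Pi_0$ spans $S\otimes\R$, then $|\det M|=|\det S|\le n!\,14^n$, as required.

\smallskip\noindent\emph{Step 4: $\Pi_0$ spans.}
Suppose some $x\ne0$ is orthogonal to $\Pi_0$. Take an interior point $y$ of the wall $\alpha_0^\perp$ that is not proportional to $x$. The line $y+\R x$ meets $\partial\cC$ at some $u\ne0$. We have $(u,\alpha_0)=0$, and $(u,\alpha)<0$ for all other $\alpha\in\Pi$. For $\alpha\in\Pi_0$ this holds because $(u,\alpha)=(y,\alpha)$. For $\alpha\notin\Pi_0$ it holds because $\langle\alpha,\alpha_0\rangle^\perp$ is positive definite and so misses the segment $[y,u]$. Also $u$ is not proportional to $\rho$, so we may scale it to get $(u,\rho)=-1$.

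Let $u'\in\partial\cC$ be near $u$ with $(u',\rho)=-1$, and suppose $(u',\alpha)\ge0$ for some $\alpha\in\Pi$. Write $\alpha=\mu(\alpha)u'+w$ with $w\in\rho^\perp$. Then $2=w^2+2\mu(\alpha)(u',w)$, and both terms are non-negative. The form $w^2+(u',w)^2$ is positive definite on $\rho^\perp$, so $w$ and $\alpha$ lie in bounded sets. Thus only finitely many $\alpha$ occur.

It follows that there is a nonempty open subcone $\Omega\subset\partial\cC$ on which every simple root is negative. No root of $\Delta$ is orthogonal to a vector of $\Omega$.

By (F4), $S$ is isotropic, so rational rays are dense in $\partial\cC$. Take $c\in S\cap\Omega$, and $s\in S\cap c^\perp$ with $s^2>0$. As $j\to\infty$, the vector $j^{-2}E(c,js)u$ tends to a positive multiple of $c$. So for large $j$ it lies in $\Omega$. But it is orthogonal to $E(c,js)\alpha_0\in\Delta$, a contradiction.
\end{proof}

\end{document}
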